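# Simpler Proofs of Approximate Envy-Freeness in Graphical Cake Cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graphical cake cutting, the edges of a graph are divided so that each agent receives a connected piece. Yuen and Suksompong proved that for identical valuations, an allocation with multiplicative envy at most $2+\epsilon$ can be computed in polynomial time on every connected graph. We give a short, self-contained proof based on one rule: an agent who has too much passes her surplus toward the poorest agent. We also give a short proof of their $3+\epsilon$ guarantee for star graphs and arbitrary valuations. Both theorems are recovered in full, with smaller bounds on the number of iterations.

## 1 Introduction

Cake cutting asks how to share a divisible resource fairly. When the resource is an interval, it can always be split into connected pieces so that nobody prefers another agent's piece to her own (Stromquist, 1980). To model resources such as road networks, Bei and Suksompong (2021) replaced the interval by a connected graph. Envy may then be unavoidable. If two agents divide a star with three equally valuable edges, one of them holds two leaves and hence two whole edges, which is at least twice what the other holds.

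Yuen and Suksompong (2024) showed that for identical valuations, this example is essentially the worst: a factor of $2+\epsilon$ can be reached efficiently for any graph and any number of agents. We regard this as their main theorem. Their other long proof gives a factor of $3+\epsilon$ on stars with arbitrary valuations. This paper simplifies both proofs.

### 1.1 Our Results

In Section 3, we reprove the result for stars (their Theorem 4). The original algorithm has four phases, reserves a neighborhood of the center, and uses two kinds of trades. Its analysis needs three lemmas and a case distinction on who receives the leftover cake. We arrange the edges around a circle, after which one kind of trade and one rule for leftovers suffice.

In Section 4, which can be read independently, we reprove the main theorem (their Theorem 9). The original proof first obtains a factor of $4$ using adaptive thresholds. It then rebalances paths of shares by a three-case procedure, analyzed through an auxiliary "pseudo 4-EF" invariant and two nested progress measures.

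We set the cutting threshold by the *smallest* share rather than the largest, and always add the remainder of a cut to an existing share. No cut can then create a new small share. This removes the preliminary algorithm, the three cases and the auxiliary invariant. Termination follows because the poorest agent makes a permanent gain in every round but the last.

| Setting | Envy factor | Original iteration bound | This paper |
|---|---|---|---|
| Stars, arbitrary valuations (Theorem 2) | $3+\epsilon$ | $16n^2m/\epsilon$ | $12n^2/\epsilon$ |
| General graphs, identical valuations (Theorem 3) | $2+\epsilon$ | $5n^2/\epsilon$ | $10n/\epsilon$ |

*Table 1: Bounds for $n$ agents, $m$ edges and $\epsilon<1$. An iteration is one trade in the first row, and at most $n-1$ splits in the second.*

The remaining results of Yuen and Suksompong, including their additive bound of $1/2$, already have short proofs and are not revisited.

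### 1.2 Further Related Work

The identical-valuation problem has a discrete counterpart. Wu et al. (2007) partitioned the edges of a tree into subtrees whose sizes differ by a factor of at most $3$, and Chu et al. (2010) improved the factor to $2$. Yuen and Suksompong adapted the latter argument, and we inherit from this line of work the idea of moving cake through adjacent shares by repeated splitting. Caragiannis et al. (2022) obtained nearly $2$-balanced vertex partitions when $n-1$ vertices may be set aside.

Chu et al. (2013) gave a linear-time algorithm with ratio $2$ for weighted graphs in which no edge exceeds half the average weight of a part. After subdividing edges, this yields the main theorem even with factor exactly $2$. Invoking it would only move the difficulty elsewhere, so we do not use it. Our comparison of proofs is with Yuen and Suksompong; we cite the discrete papers for their results and have not examined their proofs.

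The trading procedure in Section 3 and its three-piece envy bound are due to Arunachaleswaran et al. (2019), who used them on an interval. Their device of forcing a small additive gain also appears in Section 4. Laying the edges of a star end to end comes from Yuen and Suksompong (2024, Section 5), where it gives each agent up to *two* pieces. We obtain one piece by closing the line into a circle and choosing where to break each gap.

Other work on graphical cakes concerns exact envy-freeness (Igarashi and Zwicker, 2024) and maximin shares (Elkind et al., 2021; Bei et al., 2026).

## 2 Preliminaries

The cake is a finite connected graph $G$ whose $m$ edges are copies of $[0,1]$. A *share* is a connected finite union of closed intervals of edges, possibly a single point. Two shares are *disjoint* if they have only finitely many common points, so several agents may use the same vertex. An *allocation* is a list $(A_1,\dots,A_n)$ of pairwise disjoint shares covering $G$.

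Each of the $n\ge2$ agents has a nonnegative additive valuation $\mu_i$ with $\mu_i(G)=1$. Valuations are divisible: an interval can be cut at any prescribed fraction of its value. An allocation is *$\alpha$-EF* if $\mu_i(A_j)\le\alpha\,\mu_i(A_i)$ for all $i,j$.

Algorithms use the evaluation and cut queries of Robertson and Webb (1998). By connectivity, a share meets each edge in at most two intervals. It therefore has a description of size $O(m)$, however often it has been modified. Since decreasing $\epsilon$ only strengthens our guarantees, we assume $0<\epsilon\le1$.

Section 4 uses the following standard splitting lemma (Bei and Suksompong, 2021; Yuen and Suksompong, 2024). Its short proof is included in Appendix A.

**Lemma 1.** *Let $\mu$ be a valuation, $H$ a share, $r\in H$, and $0<\beta\le\mu(H)$. In polynomial time, one can split $H$ into disjoint shares $X$ and $Y$ such that $\beta\le\mu(X)<2\beta$ and $r\in Y$.*

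We write $(X,Y)=\mathrm{Divide}(H,\beta,r)$.

## 3 Possibly Non-Identical Valuations

Let $G$ be a star. Place its edges around the circle $\mathbb R/m\mathbb Z$, with the $k$th edge running from the center at $k-1$ to its leaf at $k$. An arc $[a,b]$, where $a\le b\le a+m$, represents the union of the edge segments of positive length that it covers.

Call $[a,b]$ *good* if $a$ is an integer or $b\le\lceil a\rceil$. Three facts follow from the definition.

- A good arc is connected in $G$: either all its segments contain the center, or it lies within one edge.
- Every initial subarc of a good arc is good.
- Every arc $[a,b]$ splits into two good arcs, possibly of length zero, at its *break point* $\min\{\lceil a\rceil,b\}$.

During the algorithm, agent $i$ holds a piece $P_i$ that is either empty or a good arc of positive length. A *gap* is the arc, possibly of length zero, from the end of a held arc to the start of the next one around the circle. If nothing is held, the only gap is $[0,m]$. The two parts of a gap on either side of its break point are called *free arcs*.

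Set $\delta=\epsilon/(12n)$, and start with every $P_i$ empty.

**Phase 1: Trade.** While some free arc $[a,b]$ satisfies $\mu_i([a,b])\ge\mu_i(P_i)+\delta$ for some $i$, fix one such arc. Every agent $i$ satisfying this inequality marks a point $z_i\in[a,b]$ with $\mu_i([a,z_i])=\mu_i(P_i)+\delta$. An agent whose mark is closest to $a$ releases her piece and takes $[a,z_i]$.

**Phase 2: Close the gaps.** Split each gap at its break point. Add the first part to the preceding held arc and the second part to the following one.

**Theorem 2.** *For any star with $m$ edges, any valuations, and any $\epsilon>0$, a $(3+\epsilon)$-EF allocation can be computed in time polynomial in $n$, $m$ and $1/\epsilon$.*

*Proof.* Each trade takes polynomial time and raises one agent's value by $\delta$. Hence there are at most $n/\delta=12n^2/\epsilon$ trades. Let $u_i=\mu_i(P_i)$ at the end of Phase 1. At that point,
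$$\mu_i(Q)\le u_i+\delta\qquad\text{for every agent $i$ and every held or free arc $Q$.}\tag{1}$$
For free arcs, this follows from the stopping condition. A held arc was cut at the closest mark, so it was worth at most $\mu_i(P_i)+\delta$ to agent $i$ when it was taken, and $\mu_i(P_i)$ has not decreased since.

The circle is covered by at most $n$ held arcs and $2n$ free arcs. Thus (1) gives $1\le3n(u_i+\delta)$, and so
$$u_i\ge\frac1{3n}-\delta\ge\frac1{4n}.$$
In particular, every agent holds an arc, and $3\delta\le\epsilon u_i$.

Phase 2 distributes all the remaining cake. To check connectivity, consider a held arc $P_j=[a,b]$, which is good because it was an initial subarc of a free arc. The part added before it has length zero or starts at an integer, so the enlarged arc is still good. The part added after it lies in $[b,\lceil b\rceil]$, so it has length zero or continues $P_j$ along the same edge. Hence the final piece $A_j$ is connected.

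Finally, $A_j$ consists of one held arc and two free arcs. By (1), for every $i$,
$$\mu_i(A_j)\le3u_i+3\delta\le(3+\epsilon)u_i\le(3+\epsilon)\mu_i(A_i).\qquad\blacksquare$$

## 4 Identical Valuations

Now let $G$ be any connected graph, and let all agents have the same valuation $\mu$. The algorithm works in rounds. In each round, the agents are ordered outward from a poorest agent, and surplus cake is passed inward.

> **Algorithm 1: PassSurplus**
>
> Set $\delta=\epsilon/(9n)$. Give $G$ to one agent and a single point to each other agent. Repeat the following round.
>
> 1. Renumber the agents so that $A_1$ has minimum value and each $A_j$ with $j\ge2$ has a point in common with some $A_{p(j)}$, where $p(j)<j$. Let $t=\mu(A_1)$.
> 2. For $j=n,n-1,\dots,2$, do the following if $\mu(A_j)\ge2t+3\delta$:
>    - choose $r\in A_j\cap A_{p(j)}$ and let $(X,Y)=\mathrm{Divide}(A_j,\,t+\delta,\,r)$;
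>    - set $A_j\leftarrow X$ and $A_{p(j)}\leftarrow A_{p(j)}\cup Y$.
> 3. If agent $1$ received nothing in this round, return the allocation.

The numbering in Step 1 is found greedily. Some unnumbered share always meets a numbered one, since otherwise the two groups would separate the connected cake into two nonempty closed sets.

**Theorem 3.** *For any connected graph $G$, any $n$ agents with identical valuations, and any $\epsilon>0$, a $(2+\epsilon)$-EF allocation can be computed in time polynomial in $n$, $1/\epsilon$ and the size of $G$.*

*Proof.* We first check that the algorithm maintains an allocation. A share shrinks only on its owner's turn. When agent $j$'s turn comes, $A_j$ and $A_{p(j)}$ have therefore only grown since Step 1, so the point $r$ exists. As $r\in Y$, the set $A_{p(j)}\cup Y$ is connected. The transfer keeps the shares disjoint and discards no cake.

By Lemma 1 and the condition in Step 2, every split satisfies
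$$t+\delta\le\mu(X)<2t+2\delta\qquad\text{and}\qquad\mu(Y)>\delta.\tag{2}$$
Hence no share drops below $t$, and $t$ never decreases from one round to the next.

*Envy.* After her turn, each agent $j\ge2$ has value less than $2t+3\delta$. She receives nothing more in that round, because turns proceed downward and cake moves only to lower indices. In the last round, agent $1$ stays at value $t$, so all the final values lie in $[t,\,2t+3\delta)$. Some share is worth at least $1/n$, so
$$\frac1n<2t+3\delta\le2t+\frac1{3n}.$$
Thus $t>1/(3n)$ and $3\delta=\epsilon/(3n)<\epsilon t$. All the final values therefore lie between $t$ and $(2+\epsilon)t$.

*Running time.* Suppose that an agent is numbered first in a round that has minimum value $t$ and is not the last. She receives some piece $Y$, so by (2) her value rises above $t+\delta$. It never falls below $t+\delta$ again: a split in a later round, with minimum $t'\ge t$, leaves her at least $t'+\delta$.

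Consequently, the minimum increases by at least $\delta$ between any two rounds in which the same agent is numbered first. The minimum always lies in $[0,1/n]$, so each agent is first at most $1+1/(n\delta)=1+9/\epsilon$ times. There are thus at most $10n/\epsilon$ rounds, each taking polynomial time. $\blacksquare$

The proof applies to any initial allocation, once empty shares are replaced by points. It therefore shows slightly more: every allocation can be made $(2+\epsilon)$-EF in polynomial time without lowering the value of its smallest share.

## 5 Conclusion and Future Work

We have given short proofs of the $2+\epsilon$ and $3+\epsilon$ guarantees of Yuen and Suksompong. Neither proof answers their question of whether a constant factor is possible for general graphs and arbitrary valuations. PassSurplus needs the agents to agree on which share is smallest, and the circle argument needs all edges to meet at one vertex. Relaxing either requirement would be a natural next step.

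## Appendix A: Proof of Lemma 1

View $H$ as a graph with $r$ among its vertices. Choose a spanning tree, and replace one endpoint of each remaining edge by a new leaf. Gluing these leaves back preserves the values, connectivity and disjointness of shares. We may therefore assume that $H$ is a tree rooted at $r$.

Let $T_u$ denote the subtree rooted at $u$. Starting from $r$, move to a child $w$ with $\mu(T_w)\ge\beta$ for as long as one exists. We stop at a vertex $u$ such that $\mu(T_u)\ge\beta>0$ and $\mu(T_w)<\beta$ for every child $w$. The subtree $T_u$ is the union of its *branches* $[u,w]\cup T_w$.

- If some branch $[u,w]\cup T_w$ is worth at least $\beta$, one cut query gives $x\in[u,w]$ such that $X=[x,w]\cup T_w$ is worth exactly $\beta$.
- Otherwise, let $x=u$ and collect branches until their union $X$ is first worth at least $\beta$. Each branch is worth less than $\beta$, so $\mu(X)<2\beta$.

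In both cases, $X$ is attached to the rest of the tree only at $x$. The set $Y=(H\setminus X)\cup\{x\}$ is a finite union of closed intervals and contains the path from each of its points to $r$. It is therefore a share containing $r$. The construction takes polynomial time and $O(m)$ queries. $\blacksquare$
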